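\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eq}{e^{\rm q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sinc}{\operatorname{sinc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Quantum Summation up to the Last Query}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum algorithms for the mean of a $p$-summable sequence of length $N$.
We find the exact order of the minimal error for every number of queries $n<N$, with
constants independent of $p$, and its dependence on the failure probability down to
$4^{-(N-n)}$. For $n\ge N/2$ and failure probability $1/4$ the order is $(N-n)/N^2$.
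For bounded sequences we also find the asymptotic constant. This answers a question
of Heinrich and Novak (2003).
\end{abstract}

\section{Introduction}

Quantum algorithms for numerical integration usually reduce the problem to computing
means of finite sequences. It is therefore of interest to know precisely how well the
mean of $N$ numbers can be approximated with $n$ queries. Bounded sequences were
treated by Grover (1998), Nayak and Wu (1999), and Brassard, H{\o}yer, Mosca, and Tapp
(2002), and $p$-summable sequences by Heinrich (2002). For $1\le p<2$, Heinrich and
Novak (2003) obtained the order of the error up to a logarithmic factor, provided that
$n\le cN$ with a small constant $c$. Their estimates are still used in this form, see
K\"a{\ss}emodel and Ullrich (2026). The error vanishes at $n=N$, and Heinrich and Novak
left open, for all $p$, how it decays in the region $cN\le n<N$.

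Two later lines of work are relevant. Kothari and O'Donnell (2023) estimate a mean with
error $O(\sigma/n)$, where $\sigma$ is the standard deviation, improving Hamoudi (2021).
This removes the logarithms for $p=2$. Van Apeldoorn, Gribling, and Nieuwboer (2024)
sum nonnegative numbers with relative error $O(Nn^{-2}\log(1/\theta))$, under mild
assumptions on the failure probability $\theta$. This is essentially our upper bound
for $p=1$ and $n\le N/2$. Neither result gives an error of smaller order than $1/N$.

The second line concerns sums in finite groups. Meyer and Pommersheim (2011) compute
the sum of $N$ residues modulo $k$ with $N-r$ queries and success probability
$\min(\lfloor N/r\rfloor/k,1)$. Zhandry (2015) proved this optimal, see also Copeland
and Pommersheim (2021). Their algorithm locates the sum within about $r/N$ times the
modulus. For real summands in $[-1,1]$ the modulus must be of order $N$, and then one
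does no better than by omitting $r$ summands.

In this paper we determine the order of the error for all $n<N$. For $n\le N/2$ the
upper bound follows quickly by inserting later subroutines into the scheme of Heinrich
and Novak. The main contribution is the solution in the remaining region, including
the asymptotic constant for $p=\infty$, together with lower bounds that are sharp in
the failure probability.

We work in the model of Heinrich (2002), which we recall for real sequences. Write
$\Z[0,N)=\{0,\dots,N-1\}$ and let $f:\Z[0,N)\to\R$. A query acts on an index register,
a value register with basis $\Z[0,q)$, and a work register, each consisting of finitely
many qubits. It is specified by a set $Z$ of indices and arbitrary mappings
$\tau:Z\to\Z[0,N)$ and $\beta:\R\to\Z[0,q)$. Its action is
$$
Q_f\ket{i}\ket{x}\ket{y}=\ket{i}\ket{x+\beta(f(\tau(i)))\bmod q}\ket{y}\qquad(i\in Z),
$$
and basis states with $i\notin Z$ are left unchanged. An algorithm is a fixed finite
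sequence of rounds, each with its own query. A round applies a product
$U_kQ_fU_{k-1}\cdots Q_fU_0$, with unitaries $U_j$ independent of $f$, to a basis state
determined by the earlier measurements, and measures the result. The output is a real
function of all measurement results. The cost is the total number of factors $Q_f$.

For a functional $S$ on a set $F$ of inputs and $0<\theta<1$, let $\eq_n(S,F,\theta)$
be the infimum of all $\varepsilon$ for which some algorithm of cost at most $n$
approximates $S(f)$ within $\varepsilon$ with probability at least $1-\theta$, for
every $f\in F$. If $\theta$ is omitted, it equals $1/4$.

\section{The Main Result}

For $1\le p\le\infty$ let $\B_p^N$ be the unit ball of the norm
$\|f\|_{L_p^N}=(N^{-1}\sum_j|f(j)|^p)^{1/p}$, which is the maximum norm if $p=\infty$.
Put
$$
\Sigma f=\sum_{j=0}^{N-1}f(j),\qquad S_Nf=\frac{\Sigma f}{N},\qquad
\alpha=\max\Big(\frac2p-1,0\Big).
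$$
Logarithms are to base $2$. Except in Theorem \ref{th:known}, the symbols $c,c_0,\dots$
denote positive absolute constants, whose values may change, and $\asymp$ means equality
up to such factors. The results of Heinrich (2002), Heinrich and Novak (2003), and
Kothari and O'Donnell (2023), together with those for bounded sequences, can be
collected as follows.

\begin{theorem}\label{th:known}
For each $1\le p\le\infty$ there are $c_0,c_1,c_2>0$, depending on $p$, such that for
$2<n\le c_0N$
$$
c_1\le\frac{\eq_n(S_N,\B_p^N)}{n^{-1}\min(N/n,n)^\alpha}
\le c_2\max(\log(n/\sqrt N),1)^\alpha .
$$
\end{theorem}

We shall prove

\begin{theorem}\label{th:main}
For all $1\le p\le\infty$, all integers $1\le n<N$, and all real $\lambda$ with
$2\le\lambda\le2\min(n,N-n)$,
$$
\eq_n(S_N,\B_p^N,2^{-\lambda})\asymp
\Big(1-\frac nN\Big)\,\frac\lambda n\,\min\Big(\frac Nn,\frac n\lambda\Big)^{\alpha}.
$$
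\end{theorem}

The value $\lambda=2$ is always admissible, so the standard error is determined without
any restriction.

\begin{corollary}\label{co:standard}
For all $1\le n<N$,
$$
\eq_n(S_N,\B_p^N)\asymp\Big(1-\frac nN\Big)\cdot
\begin{cases}
\min(n^{-2(1-1/p)},\,n^{-2/p}N^{2/p-1})&\text{if }1\le p\le2,\\
n^{-1}&\text{if }2\le p\le\infty.
\end{cases}
$$
\end{corollary}

In particular, $N-1$ quantum queries give an error of order $N^{-2}$, even for $p=1$.
A classical randomized algorithm with $N-1$ evaluations leaves one entry unseen, so its
error is at least of order $N^{-1}$, even for $p=\infty$.

To state the asymptotic constant, put $\chi(z)=e^{2\pi{\rm i}z}$,
$\hat F(\xi)=\int F(z)\chi(-\xi z)\,dz$, and $\sinc z=\sin(\pi z)/(\pi z)$. For $a>0$ let
$$
\Lambda(a)=\sup\Big\{\int_{-a/2}^{a/2}|F(z)|^2dz\ \Big|\
\|F\|_{L_2(\R)}=1,\ \operatorname{supp}\hat F\subseteq[0,1]\Big\}.
$$
This is the largest eigenvalue of the kernel $\sinc(z-z')$ on $[-a/2,a/2]$. It is
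continuous and increases strictly from $0$ to $1$, see Slepian and Pollak (1961).

\begin{theorem}\label{th:constant}
Let $0<\theta<1$. If $r\to\infty$ and $r/N\to0$, then
$$
\eq_{N-r}(S_N,\B_\infty^N,\theta)=\big(\Lambda^{-1}(1-\theta)+o(1)\big)\frac{r}{N^2}.
$$
\end{theorem}

The upper estimates of both theorems are proved in Section 3, the lower estimates in
Section 4. From now on $r=N-n$ and $\theta=2^{-\lambda}$.

\section{Upper Bounds}

We use queries of the following kind. Fix a period $Y>0$, put $h=Y/q$, and let
$\beta(z)$ be $z/h$, rounded towards zero and reduced modulo $q$. Rounding keeps $f$ in
$\B_p^N$ and changes its mean by at most $h$. Since $q$ may be arbitrarily large and
none of our bounds depends on it, we assume that $f$ takes values in $h\Z$. Except in
Proposition \ref{pr:upconst} we take $Y>2N$, so that a query reveals $f(j)$.

Measurements can be deferred. A query can be switched off by an index outside $Z$, and
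inverted by conjugating it with $x\mapsto-x$. Hence a circuit can be reversed at the
same cost, and a family of circuits selected by a control register costs as much as its
most expensive member. With a Fourier basis vector in the value register, a single
query multiplies the state by $\chi(\xi f(j))$, for any prescribed $j$ and
$\xi\in Y^{-1}\Z$.

We need three known subroutines. In the next two lemmas, $g$ is a real sequence of
length $K$ obtained by restricting $f$ to a known set of indices and applying a known
function to each value. A query to $g$ costs two queries to $f$, and we count the latter.

\begin{lemma}\label{le:tools}
There is a constant $c_0\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] For $\nu>0$ and $\lambda\ge2$, at most $\nu$ queries suffice to approximate
$S_Kg$ within $c_0\lambda\nu^{-1}\|g\|_{L_2^K}$ with probability at least $1-2^{-\lambda}$.
\item[(ii)] For each integer $k\ge0$ there is an algorithm with at most $c_0\sqrt{Kk}$
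queries which finds the support of $g$ with certainty whenever it has at most $k$ elements.
\item[(iii)] For $s\in\R$ and $0<\delta\le1/2$ there is a circuit with at most
$c_0(|s|+\log(1/\delta))$ queries which maps $\ket0$ to a vector within distance
$\delta$ of $\chi(sS_Kg)\ket0$ whenever $\|g\|_{L_\infty^K}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kothari and O'Donnell (2023, Theorem 1.1) reach error $\sigma/m$ with probability $2/3$
by $O(m)$ queries, without knowing the standard deviation $\sigma\le\|g\|_{L_2^K}$.
The median of $O(\lambda)$ runs gives (i) if $\nu\ge c\lambda$. Otherwise we output $0$.

Part (ii) is in de Graaf and de Wolf (2002). One runs exact Grover search for
$k,k-1,\dots,1$ marked elements in turn, checking each result and excluding the elements
already found.

For (iii), let $U$ prepare the uniform superposition of the indices $j$, rotate a further
qubit by the angle $\arccos g(j)$, and undo the preparation. Then
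$\langle0|U\ket0=S_Kg$. We apply Hamiltonian simulation to this $1\times1$ block of $U$
(Low and Chuang, 2019; Gily\'en, Su, Low, and Wiebe, 2019). With $O(|s|+\log(1/\delta))$
controlled uses of $U^{\pm1}$ it yields a unitary $V$ such that
$|\langle0|V\ket0-\chi(sS_Kg)|\le\delta^2/2$. This implies the claim.
\end{proof}

For $M>0$ let $f_M$ be obtained from $f$ by replacing all entries of modulus greater
than $M$ by zero. The first estimate uses this splitting, as in Heinrich and Novak (2003).

\begin{proposition}\label{pr:upbulk}
For $1\le p\le\infty$, $1\le n\le N$, and $\lambda\ge2$,
$$
\eq_n(S_N,\B_p^N,\theta)\le c\,\lambda n^{-1}\min(N/n,n/\lambda)^\alpha .
$$
\end{proposition}

\begin{proof}
Since $\B_p^N\subseteq\B_2^N$ for $p\ge2$, we may assume $p\le2$. For $f\in\B_p^N$,
$$
\|f_M\|_{L_2^N}\le M^{1-p/2},\quad |S_N(f-f_M)|\le M^{1-p},\quad
|\operatorname{supp}(f-f_M)|<NM^{-p}.
$$
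Take $M=(n/\lambda)^{2/p}$ and apply Lemma \ref{le:tools}(i) to $f_M$. The total error
is at most $(c_0+1)\lambda n^{-1}(n/\lambda)^\alpha$.

Alternatively, put $k=\lfloor n^2/(16c_0^2N)\rfloor$ and $M=(N/(k+1))^{1/p}$. Then
$f-f_M$ has at most $k$ nonzero entries. By Lemma \ref{le:tools}(ii) we can find and
read them with $c_0\sqrt{Nk}+k\le n/2$ queries. We spend the other $n/2$ queries on
$f_M$. Since $M^{1-p/2}\le(4c_0N/n)^\alpha$, the error is at most
$c\lambda n^{-1}(N/n)^\alpha$.
\end{proof}

To get below $1/N$, we generate the phases $\chi(t\Sigma f)$ for all $t$ in a long
interval, in superposition. For any numbers $t_j$,
\begin{equation}\label{offset}
\prod_{j}\chi\big((t-t_j)f(j)\big)=\chi(t\Sigma f)\,\chi\Big(-\sum_jt_jf(j)\Big),
\end{equation}
and the last factor does not depend on $t$. Entries with $t_j=t$ need no query. This is
the mechanism behind the algorithm of Meyer and Pommersheim (2011). It saves $r$
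queries for at most $N/r$ values of $t$, which is too few to locate a real sum. We show
that queries can also be saved when $t-t_j$ is merely small, even if some entries are
very large.

\begin{lemma}\label{le:block}
There is a constant $\eta>0$ with $1/\eta\in\N$ such that the following holds. For
$K\ge1/\eta$, $M>0$, and $|u|\le\eta/M$, there is a circuit with at most $K/2$ queries
which maps $\ket0$ to a vector within distance $2^{-\eta K}$ of $\chi(u\Sigma g)\ket0$
whenever at most $\eta K$ entries of $g$ exceed $M$ in modulus.
\end{lemma}

\begin{proof}
Run the algorithm of Lemma \ref{le:tools}(ii) on $g-g_M$, with $k=\lfloor\eta K\rfloor$
and with all measurements deferred. Its result is certain, so the output register holds
the support of $g-g_M$ and is not entangled with the rest. Read these entries, multiply
by $\chi(u\Sigma(g-g_M))$, and reverse the reading and the search. This produces the
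phase of the large entries exactly and restores all registers. Then apply Lemma
\ref{le:tools}(iii) to $g_M/M$ with $s=uKM$ and $\delta=2^{-\eta K}$. The total cost is
at most $2(c_0\sqrt\eta+\eta+c_0\eta)K$, which does not exceed $K/2$ if $\eta$ is small.
\end{proof}

\begin{proposition}\label{pr:upend}
For $N/2\le n<N$ and $2\le\lambda\le2r$,
$$
\eq_n(S_N,\B_1^N,\theta)\le c\,\lambda rN^{-2}.
$$
\end{proposition}

\begin{proof}
With $\eta$ from Lemma \ref{le:block} put
$$
K=8r/\eta,\qquad M=6/\eta,\qquad \kappa=\eta/M,\qquad Y=4N/\kappa .
$$
If $N<K$, then $r\ge cN$ and the claim follows from Proposition \ref{pr:upbulk}. So let
$b=\lfloor N/K\rfloor\ge1$ and
\begin{equation}\label{band}
T=\kappa b\ge cN/r .
\end{equation}
By a uniformly random permutation, choose disjoint blocks
$B_0,\dots,B_{b-1}\subseteq\Z[0,N)$ of size $K$. Call a block bad if more than
$\eta K=8r$ of its entries exceed $M$ in modulus. There are fewer than $N/M$ such
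entries in all. Hence a given block is bad with probability at most
\begin{equation}\label{bad}
\binom{K}{8r}M^{-8r}\le\Big(\frac{e}{\eta M}\Big)^{8r}\le2^{-8r}.
\end{equation}

Set $t_j=\kappa\ell$ for $j\in B_\ell$, and $t_j=0$ outside the blocks. For
$t\in[0,T)\cap(4N)^{-1}\Z$ let $\ell=\lfloor t/\kappa\rfloor$ and define a circuit $V_t$
as follows. For each $j\notin B_\ell$ it produces the phase $\chi((t-t_j)f(j))$ by one
query. This is possible because $1/\kappa\in\N$, so that $t-t_j\in Y^{-1}\Z$. To the
restriction of $f$ to $B_\ell$ it applies Lemma \ref{le:block} with $u=t-\kappa\ell$.
The cost of $V_t$ is at most $N-K/2\le n$. Unless $B_\ell$ is bad, $V_t\ket0$ is within
distance $2^{-8r}$ of $\ket0$ multiplied by the phase (\ref{offset}).

Now let $\nu=2\lceil8\lambda\rceil+1$ and $L=\lceil4NT/\nu\rceil$. Prepare the uniform
superposition of all $(k_1,\dots,k_\nu)\in\Z[0,L)^\nu$ and, controlled by it, apply
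$V_t$ once, with
$$
t=(k_1+\dots+k_\nu)/(4N)<T .
$$
If all $V_t$ were exact, the control registers would be, up to a global phase, in the state
\begin{equation}\label{ideal}
\Big(L^{-1/2}\sum_{k=0}^{L-1}\chi(kx)\ket k\Big)^{\otimes\nu},\qquad
x=S_Nf/4\in[-1/4,1/4].
\end{equation}
Different control states are orthogonal, and each $V_t$ can fail on only one block. By
(\ref{bad}), the squared distance between the actual and the ideal state, averaged over
the permutation, is therefore at most
\begin{equation}\label{dist}
2^{-16r}+4\cdot2^{-8r}\le5\theta^4\le\theta/4 .
\end{equation}

Measure each of the $\nu$ registers in the Fourier basis. In the state (\ref{ideal})
the results are independent, and each gives an estimate within $1/L$ of $x$ modulo $1$
with probability at least $8/\pi^2>3/4$ (Brassard, H{\o}yer, Mosca, and Tapp, 2002,
Theorem 11). The representative of such an estimate in $(-1/2,1/2]$ is within $3/L$ of
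$x$. We output four times the median of the representatives. By Hoeffding's inequality,
in the ideal state the error exceeds $12/L$ with probability at most
$e^{-\nu/8}\le\theta/4$. By (\ref{dist}) and $\|v+v'\|^2\le2\|v\|^2+2\|v'\|^2$, the
actual probability is at most $\theta$. Finally, (\ref{band}) gives
$12/L\le3\nu/(NT)\le c\lambda rN^{-2}$.
\end{proof}

Proposition \ref{pr:upbulk} gives the upper bound of Theorem \ref{th:main} for
$n\le N/2$. Proposition \ref{pr:upend} gives it for $n\ge N/2$, because
$\B_p^N\subseteq\B_1^N$ and $\min(N/n,n/\lambda)\ge1/2$.

For bounded sequences a different construction loses no constant factor. It combines
(\ref{offset}) with the observation of van Dam (1998) that a value register in the
uniform state need not be queried. The last step is phase estimation with an optimized
window, as in Imai and Hayashi (2009).

\begin{proposition}\label{pr:upconst}
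Let $0<\theta<1$ and $\Lambda(a)>1-\theta$. If $r\to\infty$ and $r/N\to0$, then
$$
\limsup\,N^2r^{-1}\eq_{N-r}(S_N,\B_\infty^N,\theta)\le a .
$$
\end{proposition}

\begin{proof}
Fix a negative power $\delta$ of two. Take $Y=2/(1-\delta)$ and $q$ so large that
$b=\delta q\in\N$. Then $2+bh=Y$. We label the basis of the value register by the points
$y\in h\Z\cap[-1,Y-1)$, so that a query at $j$ adds $f(j)$ modulo $Y$. For $\xi\in\R$ let
$$
v_\xi=b^{-1/2}\sum_{k=0}^{b-1}\chi(-\xi hk)\ket{hk}.
$$
Query $j$ on $v_\xi$ and then multiply each $\ket y$ by $\chi(\xi y)$. Since
$|f(j)|\le1$, no reduction modulo $Y$ occurs, and the result is
\begin{equation}\label{pointer}
\chi(\xi f(j))\;b^{-1/2}\sum_{k=0}^{b-1}\ket{f(j)+hk}.
\end{equation}
Only the scalar factor depends on $\xi$. The uniform superposition $u$ of all $q$ basis
vectors is invariant under queries, and
$$
|\langle u,v_\xi\rangle|^2=\frac{\sin^2(\pi\xi hb)}{qb\,\sin^2(\pi\xi h)}
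\ge w(\xi):=\delta\sinc^2(\delta Y\xi),\qquad\int_\R w=\frac1Y .
$$

Choose $R$, depending only on $\delta$, with $(1+2\delta)Y\int_{-R}^Rw>1+\delta$. Put
$\sigma=((1+2\delta)Yr)^{-1}$, $t_j=j\sigma$, and
\begin{equation}\label{band2}
T=(N-1)\sigma-2R=(1+o(1))\,\frac{1-\delta}{1+2\delta}\,\frac{N}{2r}.
\end{equation}
Since $\sigma\to0$, comparison of Riemann sums with the integral shows that for large $r$
$$
\sum_{j=0}^{N-1}w(t-t_j)\ge(1+\delta)r\qquad\text{for all }t\in[R,R+T].
$$
For such $t$ consider the state $\bigotimes_jv_{t-t_j}$ of $N$ value registers. If it
were measured in the Fourier basis, the number of registers found in $u$ would be a sum
of independent Bernoulli variables with mean $\mu\ge(1+\delta)r$. By Chebyshev's
inequality, the component with fewer than $r$ registers in $u$ has squared norm at most
$\mu/(\mu-r)^2\le2/(\delta^2r)$.

On the complementary component, $N-r$ queries have the same effect as querying every
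$j$ on its own register. Indeed, working in the Fourier basis, we list the registers
that are not in $u$, query the first $N-r$ of them (or all, if there are fewer), and
erase the list. The erasure is possible because queries are diagonal in this basis.
Thus, starting from any finite superposition $\sum_tg_t\ket t$ with $t\in[R,R+T]$, by
(\ref{pointer}) and (\ref{offset}) we can produce
$$
\sum_tg_t\,\chi(t\Sigma f)\ket t\otimes(\text{a unit vector independent of }t)
$$
with $N-r$ queries, up to an error of norm at most $2\sqrt{2/(\delta^2r)}=o(1)$.

By the definition of $\Lambda$, there is a continuous $G$ of norm one in $L_2[0,1]$ such
that $F(z)=\int_0^1G(s)\chi(sz)\,ds$ satisfies $\int_{-a/2}^{a/2}|F|^2>1-\theta$. Use
the points $t=R+kT/L$, $k\in\Z[0,L)$, with amplitudes $\gamma_LL^{-1/2}G(k/L)$, where
the normalizing factor $\gamma_L$ tends to $1$ as $L\to\infty$. Apply the inverse Fourier
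transform of order $L^2$ to the register holding $k$ and measure. In the ideal state,
the outcome $\ell\in(-L^2/2,L^2/2]$ has probability
$$
\frac{\gamma_L^2}{L}\,\big|F_L(T\Sigma f-\ell/L)\big|^2,\qquad
F_L(z)=\frac1L\sum_{k=0}^{L-1}G(k/L)\chi(kz/L).
$$
Here $F_L\to F$ uniformly on $[-a/2,a/2]$. So for fixed $N$ and $r$ the probability of
$|T\Sigma f-\ell/L|\le a/2$ tends to $\int_{-a/2}^{a/2}|F|^2$ as $L\to\infty$, uniformly
in $|\Sigma f|\le N$. The choice of $L$ does not affect the cost. Hence, for large $r$
and suitable $L$, the output $\ell/(LTN)$ has error at most $a/(2TN)$ with probability
at least $1-\theta$. Now use (\ref{band2}) and let $\delta\to0$.
\end{proof}

\section{Lower Bounds}

Fix an algorithm with at most $n$ queries and let $\Omega$ be the finite set of its
measurement records. The algorithm can be run on every $f\in\R^N$. The probability of
$\omega\in\Omega$ is $|a_\omega(f)|^2$, where $a_\omega(f)$ is the product of the
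corresponding matrix entries of the rounds. Each entry of $Q_f$ depends on at most one
value of $f$. Expanding the products as in Beals, Buhrman, Cleve, Mosca, and de Wolf
(2001), we obtain

\medskip\noindent
{\bf Property (A):} $\sum_\omega|a_\omega(f)|^2=1$, and each $a_\omega$ is a finite sum
of bounded functions, each depending on at most $n$ of the values $f(j)$.

\medskip\noindent
Rounding the input towards zero to a fine grid before applying $\beta$ increases the
error arbitrarily little. We may therefore assume that all these functions are measurable.

We also need three results from analysis. Below, $|B|$ is the Lebesgue measure of
$B\subseteq\R$.

\begin{lemma}\label{le:analysis}
There is an absolute constant $C\ge1$ such that the following hold.
\begin{enumerate}
\item[(i)] If $P$ is a polynomial of degree at most $d$, $d\ge1$, and $|P(k)|\le1$ for
$k=0,\dots,N$, then $|P(x)|\le C$ for all real $x$ with $x(N-x)\ge d^2$.
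\item[(ii)] For $F\in L_2(\R)$ and sets $I,B$ of finite measure,
$$
\|F\|_2^2\le Ce^{C|I||B|}\Big(\int_{\R\setminus I}|F|^2+\int_{\R\setminus B}|\hat F|^2\Big).
$$
\item[(iii)] If, moreover, $I$ is an interval and $\hat F$ vanishes outside $B$, then
$\int_I|F|^2\le\Lambda(|I||B|)\|F\|_2^2$.
\end{enumerate}
\end{lemma}

Part (i) is due to Rakhmanov (2007). He shows that a polynomial of degree at most $d<K$
which is bounded by $1$ at the points $-1+(2k-1)/K$, $1\le k\le K$, is bounded by
$c\log(\pi/\arctan\sqrt{K^2(1-\zeta^2)/d^2-1})$ at every $\zeta$ where the radicand is
positive. We take $K=N+1$ and $\zeta=(2x-N)/K$, and then the radicand is at least $3$.
Part (ii) is the uncertainty principle of Nazarov (1993). Part (iii) is the conjecture
of Donoho and Stark, proved by Abreu and Speckbacher (2026). They state it with the
roles of $I$ and $B$ exchanged, which is equivalent by taking adjoints. We use (iii)
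only for Theorem \ref{th:constant}.

For $n\le cN$ we use two-valued inputs and the polynomial method, following Nayak and Wu
(1999) and Heinrich and Novak (2003). Bounds for polynomials between integer points
were applied to small failure probabilities by Buhrman, Cleve, de Wolf, and Zalka (1999).

\begin{proposition}\label{pr:lowbulk}
There are constants $c_1,c>0$ such that for $1\le p\le\infty$, $1\le n\le c_1N$, and
$2\le\lambda\le2n$,
$$
\eq_n(S_N,\B_p^N,\theta)\ge c\,\lambda n^{-1}\min(N/n,n/\lambda)^\alpha .
$$
\end{proposition}

\begin{proof}
Put $\eta=1/(300C)$, $c_1=\eta/2$, and
$$
\ell_0=\max\Big(\frac{n^2}{\eta^2N},\ \frac{4\eta^2\lambda^2N}{n^2}\Big).
$$
Our assumptions give $4\le2\lambda\le\ell_0\le N/4$. For an integer
$\ell\in[\ell_0,N/2]$ define
$$
m=1+\lfloor(\lambda-2)/7\rfloor,\qquad H=\lfloor\eta\sqrt{\ell N}/n\rfloor .
$$
Then $\lambda/9\le m\le\lambda/2$, $H\ge1$, and $mH\le\ell/4$. For $u\in\{0,1\}^N$ let
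$f_u=(N/(2\ell))^{1/p}u$, and let $|u|$ be the number of ones in $u$. We have
$f_u\in\B_p^N$ if $|u|\le2\ell$, and $S_Nf_u=s|u|$ with $s=N^{-1}(N/(2\ell))^{1/p}$.

Suppose the algorithm has error less than $smH/2$. Let $P(k)$ be the probability that
its output exceeds $s(\ell+mH/2)$, averaged over all $f_u$ with $|u|=k$. By Property (A)
and symmetrization, $P$ is a real polynomial of degree at most $2n$. It takes values in
$[0,1]$ at $0,\dots,N$, and
\begin{equation}\label{jump}
P(\ell-iH)\le\theta\quad(0\le i<m),\qquad P(\ell+mH)\ge3/4 .
\end{equation}
On $[\ell/2,N-\ell/2]$ we have $x(N-x)\ge\ell N/4\ge4n^2$, so $|P|\le C$ there by Lemma
\ref{le:analysis}(i). Substitute $x(\varphi)=(N-(N-\ell)\cos\varphi)/2$. Then
$g(\varphi)=P(x(\varphi))$ is a trigonometric polynomial of degree at most $2n$ bounded
by $C$, and Bernstein's inequality gives $|g^{(m)}|\le C(2n)^m$.

Let $\varphi_i$ and $\varphi_*$ in $[0,\pi]$ correspond to the points $\ell-iH$ and
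$\ell+mH$. These points lie in $[3\ell/4,5\ell/4]$, where
$$
\frac{\sqrt{\ell N}}6\le\frac{dx}{d\varphi}=\sqrt{(x-\ell/2)(N-\ell/2-x)}\le\sqrt{\ell N}.
$$
With $\Delta=H/\sqrt{\ell N}\le\eta/n$ it follows that
$|\varphi_i-\varphi_j|\ge|i-j|\Delta$ and $|\varphi_*-\varphi_i|\le12m\Delta$.
Lagrange interpolation at $\varphi_0,\dots,\varphi_{m-1}$, with its remainder term, yields
\begin{align*}
g(\varphi_*)&\le\theta\sum_{i=0}^{m-1}\frac{(12m)^{m-1}}{i!\,(m-1-i)!}
+C\,\frac{(24mn\Delta)^m}{m!}\\
&\le\theta(24e)^{m-1}+C(24e\eta)^m\le\frac14+\frac14 .
\end{align*}
Here we used $m^{m-1}/(m-1)!\le e^{m-1}$ and $24e<66$. This contradicts (\ref{jump}).
So the error is at least
$$
smH/2\ge\frac{\eta}{72}\,\frac\lambda n\Big(\frac N\ell\Big)^{1/p-1/2}.
$$
We take $\ell=\lceil\ell_0\rceil$ if $p\le2$ and $\ell=\lceil N/4\rceil$ if $p>2$.
\end{proof}

For $n\ge N/2$ the degree of the output probabilities is no restriction. We therefore
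work with the amplitudes themselves and with continuously distributed inputs.

\begin{proposition}\label{pr:lowend}
For $1\le n<N$ and $2\le\lambda\le2r$,
$$
\eq_n(S_N,\B_\infty^N,\theta)\ge c\,\lambda rN^{-2}.
$$
\end{proposition}

\begin{proof}
Let $y_\omega$ be $N$ times the output for the record $\omega$. Suppose that
$|\Sigma f-y_\omega|\le\varepsilon$ with probability at least $1-\theta$ for each
$f\in[-1,1]^N$. We have to show $\varepsilon N/r\ge c\lambda$.

Let $\psi(z)=\cos(\pi z/2)$ on $[-1,1]$ and $\psi=0$ elsewhere. Then $\|\psi\|_2=1$,
$|\psi|\le1$, and $\hat\psi\in L_1(\R)$. Consider the unit vector
$$
\Psi(\omega,f)=a_\omega(f)\prod_{j}\psi(f(j))
$$
in $L_2(\Omega\times\R^N)$. Let $E$ be multiplication by the indicator function of the
set $\{|\Sigma f-y_\omega|\le\varepsilon\}$, so that
\begin{equation}\label{space}
\|(1-E)\Psi\|^2\le\theta .
\end{equation}
Let $P_j$ be the orthogonal projection onto $\psi$ in the variable $f(j)$. The $P_j$
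commute. Let $\Pi$ be the spectral projection of $\sum_jP_j$ for the eigenvalues $\ge r$.
By Property (A), $\Psi$ is a sum of vectors each fixed by at least $r$ of the $P_j$.
Hence $\Pi\Psi=\Psi$.

If all other variables are fixed, $E$ restricts $f(j)$ to an interval of length
$2\varepsilon$. The Cauchy--Schwarz inequality gives $\|EP_jE\|\le2\varepsilon$. Since
$\Pi\le r^{-1}\sum_jP_j$,
\begin{equation}\label{crude}
3/4\le\|E\Pi\Psi\|^2\le\|E\Pi E\|\le2\varepsilon N/r .
\end{equation}
This proves the claim for bounded $\lambda$.

For large $\lambda$ we localize the Fourier transform $\hat\Psi(\omega,\xi)$,
$\xi\in\R^N$. The function $w=\|\hat\psi\|_1|\hat\psi|$ is bounded and integrable, and
for $v\in L_2(\R)$
$$
|\langle v,\psi\rangle|^2\le\Big(\int|\hat v||\hat\psi|\Big)^2\le\int w|\hat v|^2 .
$$
Thus $P_j\le W_j$, where $W_j$ is the Fourier multiplier $w(\xi_j)$. Inversion reverses
the order of positive definite operators, so $(1+15W_j)^{-1}\le(1+15P_j)^{-1}$.
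Inequalities between positive operators are preserved by tensor products. Writing
$W(\xi)=\sum_jw(\xi_j)$ and using $e^{-x}\le(1+x)^{-1}$ and $\Pi\Psi=\Psi$, we get
$$
\sum_\omega\int e^{-15W(\xi)}|\hat\Psi(\omega,\xi)|^2d\xi
\le\Big\langle\Psi,\prod_j(1+15P_j)^{-1}\Psi\Big\rangle\le16^{-r}.
$$
Consequently,
\begin{equation}\label{freq}
\sum_\omega\int_{\{15W\le r\}}|\hat\Psi(\omega,\xi)|^2d\xi\le(e/16)^r\le4^{-r}\le\theta .
\end{equation}

Let $u=N^{-1/2}(1,\dots,1)$ and write $f=f'+zu$ and $\xi=\xi'+tu$ with
$f',\xi'\perp u$. Let $F_{\omega,\xi'}(z)$ be the Fourier transform of
$\Psi(\omega,f'+zu)$ in $f'$ alone. Its Fourier transform in $z$ is
$\hat\Psi(\omega,\xi'+tu)$. Put
$$
I_\omega=\{z:|\sqrt Nz-y_\omega|\le\varepsilon\},\qquad
B_{\xi'}=\{t:15W(\xi'+tu)>r\}.
$$
For every $\xi'$ we have $\int W(\xi'+tu)\,dt=N^{3/2}\|w\|_1$. Markov's inequality gives
$$
|I_\omega||B_{\xi'}|\le30\|w\|_1\,\varepsilon N/r .
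$$
We apply Lemma \ref{le:analysis}(ii) to $F_{\omega,\xi'}$, $I_\omega$, and $B_{\xi'}$,
integrate over $\xi'$, and sum over $\omega$. By Plancherel's theorem, (\ref{space}),
and (\ref{freq}),
$$
1\le2C\theta\exp(c\,\varepsilon N/r).
$$
So $\lambda\le c_1+c_2\varepsilon N/r$. By (\ref{crude}), the right-hand side is at most
$c_3\varepsilon N/r$.
\end{proof}

Proposition \ref{pr:lowbulk} gives the lower bound of Theorem \ref{th:main} for
$n\le c_1N$. For $n>c_1N$ the asserted order is at most
$\lambda rn^{-2}\le c\lambda rN^{-2}$, and Proposition \ref{pr:lowend} applies because
$\B_\infty^N\subseteq\B_p^N$. This completes the proof of Theorem \ref{th:main}.

For the sharp constant we pass to the torus and count characters, as Zhandry (2015)
does for finite groups.

\begin{proposition}\label{pr:lowconst}
Let $0<\theta<1$, $0<\varepsilon\le1$, and $n<N$. If
$\eq_n(S_N,\B_\infty^N,\theta)<\varepsilon/N$, then
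$$
(1-\theta)\sinc^2(\varepsilon/2)\le\Lambda(\varepsilon N/r).
$$
\end{proposition}

\begin{proof}
Take an algorithm which approximates $\Sigma f$ within $\varepsilon$ with probability at
least $1-\theta$. Write $f=2x$ and regard $A_\omega(x)=a_\omega(2x)$,
$x\in[-1/2,1/2)^N$, as a function on the torus. By Property (A), its Fourier coefficient
at $k\in\Z^N$ vanishes unless $k$ has at least $r$ zero coordinates.

Make the measure preserving change of variables from $x$ to $z=\sum_jx_j\bmod1$ and
$x'=(x_1,\dots,x_{N-1})$. The Fourier coefficient of $A_\omega$ with respect to $x'$ at
$k'\in\Z^{N-1}$ is
$$
g_{\omega,k'}(z)=\sum_{t\in\Z}\hat A_\omega(t,k'_1+t,\dots,k'_{N-1}+t)\,\chi(tz).
$$
Each of the $N$ coordinates vanishes for exactly one $t$, so this sum has at most $N/r$
nonzero terms. If the record $\omega$ is successful, then $z$ lies in an arc $I_\omega$
of length $\varepsilon$, with centre $z_\omega$, say. By Parseval's identity,
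\begin{equation}\label{parseval}
\sum_{\omega,k'}\int_{I_\omega}|g_{\omega,k'}|^2\ge1-\theta,\qquad
\sum_{\omega,k'}\|g_{\omega,k'}\|_2^2=1 .
\end{equation}
For $g=g_{\omega,k'}$ define $F(z)=g(z+z_\omega)\sinc z$ on $\R$. Then
$|\hat F|=|\hat g(t)|$ on $(t-1/2,t+1/2)$ for $t\in\Z$. So $\|F\|_2=\|g\|_2$, and
$\hat F$ vanishes outside a set of measure at most $N/r$. Lemma \ref{le:analysis}(iii) gives
$$
\sinc^2(\varepsilon/2)\int_{I_\omega}|g|^2\le\int_{-\varepsilon/2}^{\varepsilon/2}|F|^2
\le\Lambda(\varepsilon N/r)\|g\|_2^2 .
$$
Summing over $\omega$ and $k'$ and using (\ref{parseval}) proves the claim.
\end{proof}

Let $\Lambda(a)<1-\theta$ and put $\varepsilon=ar/N$. If $r/N$ is small enough, the
conclusion of Proposition \ref{pr:lowconst} fails, and hence
$\eq_{N-r}(S_N,\B_\infty^N,\theta)\ge arN^{-2}$. Together with Proposition
\ref{pr:upconst}, this proves Theorem \ref{th:constant}.

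\section{Comments}

For $n\ge N/2$ the summability condition does not affect the order. By Propositions
\ref{pr:upend} and \ref{pr:lowend}, every class $F$ with
$\B_\infty^N\subseteq F\subseteq\B_1^N$ satisfies $\eq_n(S_N,F)\asymp(N-n)/N^2$ in this
range. So at accuracy $\varepsilon\le1/N$, a quantum computer saves a number of queries
of order $\varepsilon N^2$ compared with reading the whole input, once $\varepsilon N^2$
exceeds a constant. Below a smaller constant it saves none.

For $n\le N/2$, the condition $\lambda\le2n$ in Theorem \ref{th:main} is no real
restriction. At $\lambda=2n$ the error is already of order one, and by monotonicity it
stays so for larger $\lambda$. We have not determined the order when $n>N/2$ and
$\theta<4^{-(N-n)}$. The analogue of Theorem \ref{th:constant} for $p<\infty$ is also
open. Finally, all our estimates concern queries. The algorithm of Proposition
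\ref{pr:upconst} uses $N$ value registers, and we have not tried to reduce the number of
qubits or gates.

\end{document}
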